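# The optimal cost of Feynman path contraction for shallow linear optics

Claude

*Autonomous unpublished manuscript*

## Abstract

Balthazar *et al.* compute Fock-state amplitudes of planar interferometers in a time that is linear in the number of modes and exponential in the depth $D$. We determine the best possible exponent. When at most about $\nu D$ photons cross each light-like cut, the problem is equivalent to computing amplitudes of arbitrary circuits on asymptotically $g(\nu)D$ qubits, where $g(\nu)=(\nu+1)\log_2(\nu+1)-\nu\log_2\nu$. With one photon per mode, each layer of beam splitters is worth exactly two qubits. We also prove, without any complexity assumption, that every tensor contraction across the modes needs $2^{g(\nu)D-o(D)}$ terms in the worst case, and $4^{D-o(D)}$ terms for single photons. A sweep along the light cone attains these bounds. When every mode holds the same number $k\ge2$ of photons, our upper and lower bounds differ by less than $0.45$ qubits per layer.

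## I. Introduction

A quantum circuit can be simulated by storing its state, by summing over its Feynman paths, or by mixing the two strategies [1]. For boson sampling [2], Balthazar, Palmer, Jones, Bulmer and Galvão [3] developed the path sum and combined it with a tensor contraction across the modes. At fixed photon density, their algorithm is linear in the number of modes $M$ and exponential in the depth $D$, in both time and memory. They do not determine the base of the exponential, or whether the exponential memory is necessary.

Several other upper bounds are known. A direct tensor network simulation of $N$ photons costs $O(M^2(N+1)^{8D})$ [4]. The Cifuentes–Parrilo algorithm [5] costs $4^D$, up to polynomial factors, when no two photons share an input or output mode. It underlies the samplers of Refs. [6, 7], and variants of such methods handle repeated rows and columns [8, 9]. For time-bin loops, one can order the gates by causal cones and store only the photons still inside the loops [10, 11].

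The known hardness results do not give the exponent of $D$. Constant-depth boson sampling is hard when the gates may join distant modes [12]. The fine-grained bounds of Ref. [13] are in terms of the photon number. Curticapean and Marx [14] gave a tight conditional bound for counting perfect matchings in terms of pathwidth, but their graphs need not come from a mesh of matching depth. Moreover, the Exponential Time Hypothesis and its strong form, on which many such bounds rest, were refuted in 2026 (see Ref. [15]).

Here we identify the exponent through reductions in both directions between shallow interferometers and general qubit circuits. We also prove a matching unconditional bound for contraction methods such as that of Ref. [3]. The sweep that attains the bound uses the gate ordering of Ref. [10], and we do not claim that ordering as new. The new results are the equivalence and the proof of optimality.

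Our construction carries information sideways by postselected teleportation, an idea found in Refs. [12, 16, 17]. The difficulty is to do so without losing a constant fraction of the exponent. Teleporting the modes one at a time, with a photon in every port, carries three states per layer, whereas four are needed.

Section II states the results and proves the upper bounds. Section III proves the lower bounds. Section IV compares them with other algorithms, and Section V concludes. Three algebraic lemmas are proved in the appendices.

## II. Feynman paths along the light cone

### A. Amplitudes and exponents

A *mesh* has $M$ modes, numbered from left to right, and $D$ layers. Layer $t$ applies $2\times2$ unitaries to the pairs $(j,j+1)$ with $j\equiv t\pmod 2$. This is the planar design of Ref. [3], with phase shifters absorbed into the gates. Let $U$ be the $M\times M$ matrix of the mesh, and let $x$ and $y$ be the input and output occupations.

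We represent a Fock state by a monomial $z^x=\prod_j z_j^{x_j}$ and write $x!=\prod_jx_j!$. The physical amplitude is $\sqrt{y!/x!}\,\mathcal A$, where

$$
\mathcal A=[z^y]\prod_j\Big(\sum_iU_{ij}z_i\Big)^{x_j}=\frac{\operatorname{Per}U_{y,x}}{y!}. \tag{1}
$$

Here $[z^y]$ extracts a coefficient, and $U_{y,x}$ repeats the rows and columns of $U$ according to $y$ and $x$. The task is to compute $\mathcal A$ exactly. Gate entries lie in $\mathbb Q(i)$, occupations are written in unary, and $L$ is the length of the input.

Set $x_j=y_j=0$ outside the mesh. The *load* of an instance is

$$
n=\max_{s\in\mathbb Z}\Big(\sum_{j\le 2s}x_j-\sum_{j<2s-D}y_j\Big). \tag{2}
$$

It is the largest number of photons crossing a light-like cut. We consider three families of instances:

- $\mathcal F_\nu$ consists of the instances with $n\le\nu(D+1)$, for a fixed $\nu>0$.
- $\mathcal U_k$ consists of those with $x=y=(k,\dots,k)$. These are the benchmarks of Ref. [3]. By Eq. (2), $\mathcal U_k\subset\mathcal F_k$.
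- $\mathcal C$ consists of the collision-free instances, with $x,y\in\{0,1\}^M$.

The *exponent* $\operatorname{ex}(\mathcal F)$ of a family is the infimum of the $c$ for which its amplitudes can be computed in time $2^{cD}L^{O(1)}$.

Now consider circuits $C$ on $q$ qubits, with any number of two-qubit unitaries over $\mathbb Q(i)$. Let $\sigma$ be the infimum of the $c$ for which $\langle0|C|0\rangle$ can be computed in time $2^{cq}L^{O(1)}$. State-vector simulation gives $\sigma\le1$, and no smaller value is known. Finally, put

$$
g(\nu)=\log_2\frac{(\nu+1)^{\nu+1}}{\nu^\nu},\qquad
\lambda_k=2k+\frac{1+\sqrt{8k+1}}2 .
$$

**Theorem 1.** For every real $\nu>0$ and integer $k\ge1$:

1. $\operatorname{ex}(\mathcal F_\nu)=\sigma\,g(\nu)$.
2. $\operatorname{ex}(\mathcal U_1)=\operatorname{ex}(\mathcal C)=2\sigma$.
3. $\sigma\log_2\lambda_k\le\operatorname{ex}(\mathcal U_k)\le\sigma\,g(k)$, and $g(k)-\log_2\lambda_k<\log_2(e/2)<0.45$.

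The second result does not involve $\sigma$. Fix $M,D,x,y$ and regard $\mathcal A$ as a function of the unitary gates. A *contraction with $\chi$ terms* is an identity

$$
\mathcal A=\sum_{i=1}^{\chi}f_i\,f_i' , \tag{3}
$$

where no $f_i$ depends on gates in the last third of the modes, and no $f'_i$ depends on gates in the first third. The functions are otherwise arbitrary. The list of partial amplitudes that Ref. [3] stores halfway through its computation gives such an identity. So does a sum of tensor networks that are cut at different places in the middle third.

**Theorem 2.** Let $\gamma=g(\nu)$ for the family $\mathcal F_\nu$, and $\gamma=\log_2\lambda_k$ for $\mathcal U_k$. For every $\varepsilon>0$ and all large $D$, there are $M=D^{O(1)}$ and occupations $x,y$ in the family for which every contraction has at least $2^{(\gamma-\varepsilon)D}$ terms. In particular, single photons require $4^{D-o(D)}$ terms.

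Equation (1) also makes sense for gates that are not unitary, or even invertible. The following lemma, proved in Appendix A, lets us use such gates freely.

**Lemma 1.** Consider a mesh or a qubit circuit whose gates are arbitrary matrices over a fixed cyclotomic field. Its amplitude can be computed in polynomial time from the amplitudes of polynomially many instances with unitary gates over $\mathbb Q(i)$. These instances have the same layout, input and output as the original.

### B. Sweeping the mesh

**Proposition 1.** An amplitude of load $n$ can be computed with $M\operatorname{poly}(n,D)\binom{n+D}{D}$ arithmetic operations, storing $O\big(\binom{n+D}{D}\big)+\operatorname{poly}(n,D)$ numbers. On $\mathcal F_\nu$,

$$
\binom{n+D}{D}\le e\,2^{g(\nu)D}. \tag{4}
$$

*Proof.* Extend the mesh with vacuum modes and identity gates. Let staircase $s$ consist of the gate on $(2s-t,2s-t+1)$ in layer $t$, for $t=1,\dots,D$. The two immediate predecessors of such a gate lie in staircases $s$ and $s-1$. We may therefore apply the staircases in order of increasing $s$.

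Staircase $s$ touches only the modes $2s-D,\dots,2s$. No earlier staircase touches the last two of these, and no later one touches the first two. Starting from the polynomial $1$, step $s$ does the following:

1. Multiply by $z_{2s-1}^{x_{2s-1}}z_{2s}^{x_{2s}}$.
2. Apply the $D$ gates of the staircase.
3. Extract the coefficient of $z_{2s-D}^{y_{2s-D}}z_{2s-D+1}^{y_{2s-D+1}}$.

After $O(M+D)$ steps, what remains is $\mathcal A$.

During step $s$, the polynomial is homogeneous in $D+1$ variables, and its degree is the bracket in Eq. (2). It thus has at most $\binom{n+D}{D}$ coefficients. A gate replaces each coefficient by a combination of at most $n+1$ others, with weights given by two-mode amplitudes. This proves the cost bound.

For Eq. (4), use $\binom{n+D}{D}p^n(1-p)^D\le1$ with $p=\nu/(1+\nu)$. This gives $\binom{n+D}{D}\le(1+1/\nu)^{\nu(D+1)}(1+\nu)^D\le e\,2^{g(\nu)D}$. ∎

When $M$ is much larger than $D$, stopping the sweep halfway gives a contraction with at most $\binom{n+D}{D}$ terms. Theorem 2 is therefore tight for $\mathcal F_\nu$ and for $\mathcal U_1$.

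### C. The sweep as a qubit circuit

We now prove the upper bounds in Theorem 1. Consider a polynomial-time program with $S$ bits of memory that may branch and may multiply the current branch by a weight. The total weight of its branches is the amplitude of a polynomial-size circuit on $S+O(\log L)$ qubits with nonunitary gates. Indeed:

- Branching is the map $|0\rangle\mapsto|0\rangle+|1\rangle$ on a fresh bit.
- A weight $\omega$ is the gate $\operatorname{diag}(1,\omega)$ on a flag bit.
- Deterministic steps, including the final erasure of the memory, are products of two-bit gates with entries $0$ and $1$.

By Lemma 1, the total weight can be computed in time $2^{cS}L^{O(1)}$ for every $c>\sigma$.

The sweep is such a program. It holds one occupation pattern on $D+1$ modes, branches over the outcomes of each gate, and gives weight zero to branches that disagree with $y$. It remains to store the pattern compactly.

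Keep mode $j$ in slot $j\bmod(D+1)$, and divide the slots into $O(\sqrt D)$ groups of size $O(\sqrt D)$. For each group, record its photon number and the index of its pattern among the patterns with that photon number. The product of the ranges of these indices is at most $\binom{n+D}{D}$, since distinct choices give distinct patterns with the same total. The concatenated record therefore takes

$$
\log_2\binom{n+D}{D}+O\big(\sqrt D\log(n+D)\big)
$$

bits. Each operation decodes at most two groups, updates and re-encodes them, and shifts the rest of the record in place. The workspace for this fits within the error term. With Eq. (4), we obtain $\operatorname{ex}(\mathcal F_\nu)\le\sigma g(\nu)$, and hence $\operatorname{ex}(\mathcal U_k)\le\sigma g(k)$.

For collision-free instances, use the fact that $U_{ij}=0$ when $|i-j|>D$. Visit the columns in order, and keep one bit for each of the $2D+1$ rows in the current band. Each occupied column $j$ branches over the unused rows $i$, with weight $U_{ij}$. When row $i$ leaves the band, check that its bit equals $y_i$. This program computes the permanent in Eq. (1), so $\operatorname{ex}(\mathcal C)\le2\sigma$.

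## III. Simulating deep qubit circuits with shallow interferometers

### A. Links

Take $2b$ consecutive modes with $k$ photons each, and call their variables $v_1,u_1,\dots,v_b,u_b$. A real rational matrix $R$ acting on these modes produces a polynomial

$$
F(u,v)=\prod_{j=1}^{2b}\Big(\sum_iR_{ij}z_i\Big)^k .
$$

Fix a number $d$, and define a matrix $S$ by

$$
S_{c,a}=[u^cv^a]F,\qquad |a|=d,\quad |c|=2kb-d,
$$

where $|a|=\sum_ia_i$. A *link* is a choice of $(b,k,d,R)$ together with a pattern $a^0$ whose column in $S$ is nonzero. Its *rank* $r$ is the rank of $S$. A link will serve as an entangled pair of $r$-level systems.

**Lemma 2.**

(a) For every $\nu>0$ and all large $b$, there is a link with $d<\nu b$ and $\log_2r\ge g(\nu)b-o(b)$.

(b) For every $k\ge1$ and all large $b$, there is a link with $d=kb$, $a^0=(k,\dots,k)$ and $r\ge\lambda_k^{\,b-o(b)}$.

For part (a), take $k=d=\lceil\nu b\rceil-1$ and $F=\prod_{j=1}^b(u_j+v_j)^{2k}$. Every column of $S$ has exactly one nonzero entry, and these entries lie in distinct rows. Thus $r=\binom{d+b-1}{d}$, and Stirling's formula gives the claim. Part (b) is proved in Appendix B.

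To perform gates, we must prepare arbitrary states of a bounded number of modes. The next lemma, proved in Appendix C, does so with $k$ photons in every port.

**Lemma 3.** Fix $p$ and $k$. There are a multiple $p'$ of $p$, a constant $\kappa\ne0$ and a cyclotomic field with the following property. Given a homogeneous polynomial $P$ over $\mathbb Q(i)$ of degree $kp$ in $p$ variables, one can compute in polynomial time a matrix on $p+p'$ modes with entries in that field. If every input mode holds $k$ photons and each of $p'$ designated output modes is projected on $k$ photons, the other $p$ modes are left in the state $\kappa P$.

### B. Chains of links

**Proposition 2.** Fix a link of rank $r\ge2$, and put $\beta=\lfloor\log_2r\rfloor$. A circuit $C$ on $q$ qubits can be converted in polynomial time into a mesh with gates over a fixed cyclotomic field, of depth

$$
D=bq/\beta+O(1).
$$

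The amplitude of the mesh is a known nonzero multiple of $\langle0|C|0\rangle$. One can arrange either of the following:

(i) $x=y=(k,\dots,k)$, provided that $d=kb$ and $a^0=(k,\dots,k)$;

(ii) the load is at most $dq/\beta+O(1)$.

The implied constants depend only on the link.

*Proof.* Apply Lemma 3 with $p=4b$, and put $w_0=p'/(2b)$ and $w=w_0+\lceil q/\beta\rceil$. By adding idle qubits, we may assume $w\ge w_0+2$.

*Layout.* Source block $J$ consists of the modes $2b(J-1)+1,\dots,2bJ$. Detector block $J$ is the same interval shifted by $bw$ modes to the right. The mesh has three stages:

1. $h$ layers that act on the source blocks;
2. $bw$ layers in which every gate is a swap;
3. $h$ layers that act on the detector blocks.

The first and third stages will apply matrices to disjoint intervals of at most $2b(w_0+2)$ modes. By Gaussian elimination, any such matrix is a product of a bounded number of gates on neighbouring modes. So $h$ can be an even constant, and $D=bw+2h$.

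During the swaps, a wire that starts in an odd mode moves one place to the right in each layer. A wire that starts in an even mode moves one place to the left. Thus each source block emits a right bundle, with variables $v$, and a left bundle, with variables $u$. Detector block $J$ receives the right bundle of source $J$ and the left bundle of source $J+w$, interleaved in their original order.

Label block $J=(t+1)w+j$ by its *round* $t\in\{-1,\dots,\tau+1\}$ and its *chain* $j\in\{1,\dots,w\}$. The number $\tau$ is fixed below. Detector $(t,j)$ then joins source $(t,j)$ to source $(t+1,j)$. The first $w_0$ chains are *ancilla chains*, and the others are *data chains*.

The data sources of rounds $1,\dots,\tau$ apply $R$. The data detectors of rounds $0,\dots,\tau-1$ apply $R^{\mathsf T}$. All other blocks apply the identity. Some sources will be modified below in order to perform gates.

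*Occupations.* Put $k$ photons in each of the following places:

- every input mode of the sources of rounds $1,\dots,\tau$;
- the output end of every wire that leaves an ancilla source in those rounds;
- every output mode of the data detectors of rounds $0,\dots,\tau-1$.

Put the pattern $a^0$ at the input end of each data right bundle of round $0$, and at the output end of each data right bundle of round $\tau$.

Every remaining wire, including each wire that reaches an edge of the mesh, meets no gate other than swaps and identities. Give its two ends the same occupation, so that it contributes a factor $1$. We choose $k$ for this occupation in case (i), and $0$ in case (ii).

*One round.* Let $\mathcal E$ be the space of homogeneous polynomials of degree $d$ in $v$. Each data chain starts with $v^{a^0}\in\mathcal E$. A data detector absorbs exactly $2kb$ photons. If its right bundle carries $d$ photons, only the terms of the next source with $2kb-d$ photons in the left bundle survive. That source then emits $d$ photons in its right bundle. By induction, every data chain stays in $\mathcal E$.

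The permanent is invariant under transposition. By Eq. (1), a data detector therefore maps $u^cv^a$ to $c!\,a!\,S_{c,a}/(k!)^{2b}$. A detector followed by a source acts on $\mathcal E$ as

$$
\Theta=(k!)^{-2b}\,S^{\mathsf T}\Lambda_uS\Lambda_v,\qquad
\Lambda_u=\operatorname{diag}(c!),\quad\Lambda_v=\operatorname{diag}(a!). \tag{5}
$$

This matrix is similar to a positive semidefinite matrix of rank $r$. Hence $\mathcal E=\mathcal H\oplus\ker\Theta$, where $\mathcal H=\operatorname{im}S^{\mathsf T}$ has dimension $r$ and $\Theta$ is invertible on $\mathcal H$. Also $\ker\Theta=\ker(S\Lambda_v)$.

Column $a^0$ of $S$ is nonzero, which has two consequences. The component $\xi$ of $v^{a^0}$ in $\mathcal H$ is nonzero, and the functional $[v^{a^0}]$ does not vanish on $\mathcal H$.

*Gates.* In each round $t\in\{1,\dots,\tau\}$, we may make one of two modifications.

First, two adjacent data sources may exchange their right bundles after applying $R$. The round then applies $\Theta$ to every data chain and swaps those two chains.

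Second, let $G$ be any operator over $\mathbb Q(i)$ on $\mathcal E\otimes\mathcal E$. View $S\otimes S$ as a polynomial in the $4b$ variables of the first two data sources, and let $G$ act on its $v$ variables. The result is homogeneous of degree $4kb$. By Lemma 3, the sources $(t,1),\dots,(t,w_0+2)$ can jointly prepare $\kappa$ times this polynomial. The required projections take place at the output ends of the ancilla wires. The round then applies $\Theta$ to every data chain, followed by $\kappa G$ on the first two.

For $t\ge1$, write the state after round $t$ as $(\Theta^t)^{\otimes(w-w_0)}\phi_t$ with $\phi_t\in\mathcal H^{\otimes(w-w_0)}$, and put $\phi_0=\xi^{\otimes(w-w_0)}$. An unmodified round leaves $\phi$ unchanged, and a swap exchanges two of its factors. To apply an operator $G_0$ to the first two factors in round $t$, choose

$$
G=(\Theta^t\otimes\Theta^t)\,G_0\,(\Theta^t\otimes\Theta^t)^{-1} \tag{6}
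$$

on $\mathcal H\otimes\mathcal H$, extended by zero on a complement. The entries of $G$ have polynomial bit length.

Choose a rational basis of $\mathcal H$ that begins with $\xi$. Its first $2^\beta$ vectors encode $\beta$ qubits, with $\xi=|0\cdots0\rangle$. A gate of $C$ involves at most two chains. We move them to the first two data positions with $O(w)$ swaps and then use Eq. (6).

At the end, each data chain is contracted with the functional $\eta=[v^{a^0}]\circ\Theta^\tau$, which is nonzero on $\mathcal H$. Choose $\xi'\in\mathcal H$ with $\eta(\xi')=1$. After the last gate of $C$, apply $|\xi'\rangle\langle0\cdots0|$ to each chain by the same method. The schedule depends only on the layout of $C$, so $\tau$ is known in advance and is polynomial in the size of $C$. The amplitude of the mesh is $\langle0|C|0\rangle$ times a known power of $\kappa$. This proves the proposition in case (i).

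*Load.* In case (ii), assign nominal photon numbers to the wires:

- $d$ to each data right bundle of rounds $0,\dots,\tau$;
- $2kb-d$ to each data left bundle of rounds $1,\dots,\tau$;
- $k$ to each ancilla wire of rounds $1,\dots,\tau$;
- $0$ to all other wires.

These numbers add up to the prescribed total at every source block and every detector block.

Now take the photons entering the sources up to $J$, and subtract those leaving the detectors up to $J-w$. The difference is the nominal number on the right bundles of sources $J-w+1,\dots,J$. It is at most $wd+w_0kb$.

If mode $2s$ lies in source $J$, then mode $2s-D$ is within $O(1)$ of the end of detector $J-w$. Every mode holds $O(1)$ photons. The bracket in Eq. (2) is therefore at most $wd+O(1)$. ∎

### C. Completing the proof of Theorem 1

Suppose that a family can be simulated in time $2^{cD}L^{O(1)}$, and that it contains the meshes built from some link. By Proposition 2 and Lemma 1, circuits on $q$ qubits can then be simulated in time $2^{cbq/\beta}L^{O(1)}$. Hence

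$$
c\ge\sigma\beta/b. \tag{7}
$$

For $\mathcal F_\nu$, use Lemma 2(a) and case (ii). Since $d<\nu b$, the load is at most $\nu(D+1)$ once $q$ exceeds a constant. Letting $b\to\infty$ in Eq. (7) gives $c\ge\sigma g(\nu)$.

For $\mathcal U_k$, use Lemma 2(b) and case (i). This gives $c\ge\sigma\log_2\lambda_k$. Since $\lambda_1=4$ and $\mathcal U_1\subset\mathcal C$, part 2 follows from the upper bound of Section II C.

Finally, $2^{g(k)}=(k+1)(1+1/k)^k<e(k+1)$, while $\lambda_k\ge2k+2$. This gives the estimate of the gap in part 3. ∎

### D. The number of terms in a contraction

We now prove Theorem 2. Choose a link from Lemma 2 with $\beta/b>\gamma-\varepsilon/2$. Given $D$, take the largest $w$ with $bw+2h\le D$, and append fewer than $b$ identity layers to reach depth $D$. This changes the load by $O(1)$. The mesh then holds $q=\beta D/b-O(1)$ qubits.

For $\alpha,\alpha'\in\{0,1\}^q$, consider the circuit that flips the qubits marked by $\alpha$ and then flips those marked by $\alpha'$. Apply identity gates to the unmarked qubits, so that the schedule does not depend on $\alpha$ or $\alpha'$. Insert enough unmodified rounds between the two halves of the circuit. The optical gates that depend on $\alpha$ then lie in the first third of the modes, and those that depend on $\alpha'$ lie in the last third. The amplitude is a nonzero constant times $\delta_{\alpha\alpha'}$.

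Now allow $2^q$ independent settings of the gates in the first third, $2^q$ independent settings in the last third, and one setting in the middle. The resulting amplitudes form a $2^q\times2^q$ matrix. Its determinant is a polynomial in the gate entries, and the construction above shows that this polynomial is nonzero.

A polynomial that vanishes whenever all gates are unitary vanishes identically, as follows from the curves in Appendix A. So the determinant is nonzero at some unitary settings. At those settings, Eq. (3) bounds the rank of the matrix by $\chi$. Thus $\chi\ge2^q\ge2^{(\gamma-\varepsilon)D}$ for large $D$. ∎

## IV. Comparison with other algorithms

The table lists the base $B$ of the cost $B^D$ with $k$ photons per mode. The first column of bases comes from treating every photon as a separate row of a band matrix, as in the use of Ref. [5] by Ref. [3]. The second comes from keeping one counter for each mode in the band. All entries are evaluated from the formulas.

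| $k$ | Band matrix, $4^k$ | Grouped rows, $(k+1)^2$ | Sweep, $2^{g(k)}$ | Lower bound, $\lambda_k$ |
|---|---|---|---|---|
| 1 | 4 | 4 | 4 | 4 |
| 2 | 16 | 9 | 6.75 | 6.56 |
| 3 | 64 | 16 | 9.48 | 9 |
| 10 | $4^{10}$ | 121 | 28.5 | 25 |

**Time.** By Theorem 1, the base $4$ for single photons can be lowered if and only if $\sigma<1$. The same holds for the base $2^{g(\nu)}$ at any load.

A value $\sigma<1$ would have consequences well beyond optics. Counting the solutions of a CNF formula with $q$ variables and unbounded clause width is a branching program of the kind used in Section II C. So is counting the solutions of a formula with a given path decomposition of width $q$. Both problems would then be solvable in time $(2-\varepsilon)^qL^{O(1)}$, refuting the pathwidth hypothesis of Lampis [18]. To our knowledge, both possibilities remain open after the 2026 refutations [19].

The new subexponential algorithms simulate a circuit with $m$ gates in time $2^{O(m/\sqrt{\log m})}$, up to polynomial factors [15]. This does not improve on $2^q$ for deep circuits. Should $\sigma<1$ be proved in future, Section II C turns the proof into a faster algorithm for optics.

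**Memory.** Both reductions run in polynomial time. Single-photon meshes can therefore be simulated in time $2^{O(D)}L^{O(1)}$ with polynomial memory if and only if general circuits can be simulated in time $2^{O(q)}L^{O(1)}$ with polynomial memory. Removing the exponential memory of Ref. [3] while keeping a single-exponential runtime is thus the general time–space problem studied in Ref. [1].

**Band permanents.** A mesh in $\mathcal U_1$ has amplitude $\operatorname{Per}U$, with $U_{ij}=0$ for $|i-j|>D$. The program at the end of Section II C applies to every matrix with this band structure. The exponent for band permanents is therefore also exactly $2\sigma$.

## V. Conclusion

For exact amplitudes, a layer of a planar interferometer is worth $g(\nu)$ qubits at load $\nu$ per layer, and two qubits when every mode holds one photon. The light-cone sweep keeps the linear dependence on $M$ found in Ref. [3]. In these two settings it has the smallest exponent that any contraction across the modes can achieve. An algorithm of any kind with a smaller exponent would also beat state-vector simulation of general circuits.

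Our results concern exact amplitudes in the worst case. They do not cover sampling, additive-error estimation or typical circuits.

One case remains incomplete. The hard instances for $\mathcal F_\nu$ carry a net photon current, so they do not settle $\mathcal U_k$ for $k\ge2$. There we have shown only that the best base for contractions lies between $\lambda_k$ and $2^{g(k)}$. The gap would close if a generic link with $d=kb$ had rank $2^{g(k)b-o(b)}$. We have proved this only for $k=1$.

## Appendix A: Reduction to unitary gates

We prove Lemma 1. The amplitude has degree at most $N$ in the entries of each gate, where $N$ is the total photon number. For qubit circuits, take $N=1$.

First, write every entry as a rational polynomial of bounded degree in a generator $\zeta$ of the field. Replace $\zeta$ by an indeterminate. The amplitude becomes a polynomial of polynomially bounded degree, which we recover from its values at integers. It therefore suffices to treat gates over $\mathbb Q(i)$.

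Next we interpolate along Cayley curves, following Movassagh [20]. Let $G$ be a gate, of size $\ell\in\{2,4\}$. It has at most four eigenvalues, so $\omega+G$ is invertible for some $\omega\in\{\pm1,\pm i,(3+4i)/5\}$. Put

$$
X=(\omega-G)(\omega+G)^{-1},\qquad X_1=\frac{X-X^\dagger}2,\qquad X_2=\frac{X+X^\dagger}{2i}.
$$

Then $X=X_1+iX_2$, both $X_1$ and $X_2$ are anti-Hermitian, and $1+X=2\omega(\omega+G)^{-1}$ is invertible. The curve

$$
G(\theta)=\omega\,(1-X_1-\theta X_2)(1+X_1+\theta X_2)^{-1}
$$

is unitary for real $\theta$ and satisfies $G(i)=G$. Its denominator $\Delta_G(\theta)=\det(1+X_1+\theta X_2)$ is nonzero for real $\theta$ and at $\theta=i$. Both $\Delta_G(\theta)$ and the entries of $\Delta_G(\theta)G(\theta)$ are polynomials of degree at most $\ell$.

Use the same $\theta$ in all gates. The amplitude multiplied by $\prod_G\Delta_G(\theta)^N$ is then a polynomial in $\theta$, of degree at most $\ell N$ times the number of gates. We interpolate it from integer values of $\theta$, evaluate it at $\theta=i$, and divide by the known factor. All numbers involved have polynomial bit length. ∎

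The same curves pass through arbitrary complex gates. Hence a polynomial in the gate entries that vanishes on all unitary gates vanishes identically.

## Appendix B: Links with equal occupations

We prove Lemma 2(b). Allow $R$ to repeat some of its columns, so that

$$
F=\prod_i\big(l_i(u)+m_i(v)\big)^{K_i},\qquad K_i\in\{k,2k\},\qquad\sum_iK_i=2kb.
$$

Choose the linear forms so that any $b$ of the $l_i$ are independent, and likewise for the $m_i$. Vandermonde coefficients suffice. The part of $F$ of bidegree $(kb,kb)$ is

$$
\sum_{0\le\delta\le K,\ |\delta|=kb}\ \prod_i\binom{K_i}{\delta_i}\,l_i^{\delta_i}m_i^{K_i-\delta_i}. \tag{B1}
$$

Call an index $\alpha$ of this sum *admissible* if

$$
\#\{i:\alpha_i<K_i\}\le b-1\quad\text{and}\quad\#\{i:\alpha_i>0\}\le b-1 .
$$

**The rank is at least the number of admissible indices.** We evaluate at intersections of hyperplanes, as in Chung–Yao interpolation [21]. Let $\alpha$ be admissible, and put $I=\{i:\alpha_i<K_i\}$.

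Since $|I|\le b-1$, there is a point $p$ at which $l_i$ vanishes exactly when $i\in I$. Choose also vectors $p_i$, for $i\in I$, such that $l_j(p_i)$ is $1$ for $j=i$ and $0$ for the other $j\in I$. Define

$$
\varphi_\alpha(Q)=\Big[\prod_{i\in I}t_i^{\alpha_i}\Big]\,Q\Big(p+\sum_{i\in I}t_ip_i\Big).
$$

Suppose that $\varphi_\alpha(l^\delta)\ne0$ for an index $\delta$ in Eq. (B1). Then $\delta_i\le\alpha_i$ for $i\in I$. For $i\notin I$, we have $\delta_i\le K_i=\alpha_i$. Since $|\delta|=|\alpha|$, it follows that $\delta=\alpha$. Moreover, $\varphi_\alpha(l^\alpha)=\prod_{i\notin I}l_i(p)^{K_i}\ne0$.

The second admissibility condition gives, in the same way, functionals $\psi_\alpha$ such that $\psi_\alpha(m^{K-\delta})\neq0$ exactly when $\delta=\alpha$. Applying $\varphi_\alpha\otimes\psi_{\alpha'}$ to Eq. (B1), for admissible $\alpha$ and $\alpha'$, gives a nonsingular diagonal matrix. This proves the claim.

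**Counting admissible indices.** Let $K$ consist of two copies of a list $K'$. The list $K'$ has $n_1$ entries equal to $k$ and $n_2$ entries equal to $2k$, where $n_1+2n_2=b$. Call a vector $\gamma$ with $0\le\gamma\le K'$ *good* if

$$
\#\{i:\gamma_i<K'_i\}+\#\{i:\gamma_i>0\}\le b-1. \tag{B2}
$$

Sort the good vectors into classes according to $|\gamma|$ and the two counts in Eq. (B2). There are $O(b^3)$ classes. If $\gamma$ and $\gamma'$ lie in the same class, then $(\gamma,K'-\gamma')$ is admissible. So if there are $Z$ good vectors, the rank is at least $Z^2/O(b^6)$.

Call $\gamma_i$ *extreme* if it equals $0$ or $K'_i$, and *interior* otherwise. Let $Y$ be the number of interior entries with $K'_i=k$, minus the number of extreme entries with $K'_i=2k$. The left side of Eq. (B2) equals $b+Y$. Thus $\gamma$ is good exactly when $Y\le-1$.

Put $\rho=(1+\sqrt{8k+1})/2$, so that $\rho^2=\rho+2k=\lambda_k$. Put $\mu=2/(\rho+1)<1$. Choose the entries of $\gamma$ independently, with the following probabilities:

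| | each extreme value | each interior value |
|---|---|---|
| $K'_i=k$ | $1/\rho$ | $\mu/\rho$ |
| $K'_i=2k$ | $1/(\mu\rho^2)$ | $1/\rho^2$ |

These distributions are normalized, because $2+(k-1)\mu=\rho$ and $2/\mu+2k-1=\rho^2$. Each vector has probability $\rho^{-b}\mu^Y$. The variance of $Y$ is at most $b$, and its mean is

$$
(b-2n_2)\frac{\rho-2}{\rho}-n_2\frac{\rho+1}{\rho^2}.
$$

As $n_2$ increases from $0$ to $\lfloor b/2\rfloor$, the mean falls from a nonnegative value to $-\Theta(b)$, in steps smaller than $3$. For large $b$, we can therefore choose $n_2$ so that the mean is within $3$ of $-b^{2/3}$.

By Chebyshev's inequality, we then have $-2b^{2/3}\le Y\le-1$ with probability at least $1/2$. Every vector in this event is good and has probability at most $\rho^{-b}\mu^{-2b^{2/3}}$. Hence

$$
Z\ge\tfrac12\,\rho^b\mu^{2b^{2/3}},
$$

and the rank is at least $\rho^{2b-o(b)}=\lambda_k^{\,b-o(b)}$.

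**The column $a^0$.** We have shown that a minor of $S$ of this size is a nonzero polynomial in the entries of $R$. The coefficient of $\prod_ju_j^kv_j^k$ in $F$ is also a nonzero polynomial in those entries, since it equals $1$ when $R$ is the identity. Some integer matrix $R$ makes both nonzero. This gives the required link with $a^0=(k,\dots,k)$. ∎

## Appendix C: Preparing an arbitrary state

We prove Lemma 3 by adapting the Waring construction of Aralov *et al.* [22] to the case of $k$ photons in every port. Put $m=kp$ and $\zeta=e^{i\pi/m}$, and work in the field $\mathbb Q(\zeta,i)$.

Write each monomial of $P$, including those with coefficient zero, as a product $f_1\cdots f_m$ of linear forms. Absorb the coefficient into $f_1$. The polarization identity reads

$$
2^mm!\,f_1\cdots f_m=\sum_{\epsilon\in\{\pm1\}^m}\epsilon_1\cdots\epsilon_m\Big(\sum_j\epsilon_jf_j\Big)^m .
$$

A minus sign can be absorbed by using $-f^m=(\zeta f)^m$. We thus obtain

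$$
2^mm!\,P=\sum_{s=1}^{Q}\ell_s^{\,m},
$$

where $Q$ depends only on $p$ and $k$, and the linear forms $\ell_s$ are computable in polynomial time.

Put $p'=mQ-p=p(kQ-1)$. Let $\tilde z_1,\dots,\tilde z_{p'}$ be the variables of the designated modes, and let $W$ be their sum. Take as the columns of the matrix the $mQ=p+p'$ linear forms

$$
W-\zeta^{2j}\ell_s,\qquad 0\le j<m,\quad1\le s\le Q.
$$

With $k$ photons in each input mode, the output is $\prod_s(W^m-\ell_s^{\,m})^k$. Its part of degree $kp'=m(kQ-1)$ in the designated variables is

$$
-k\,W^{kp'}\sum_s\ell_s^{\,m}.
$$

Extracting the coefficient of $\prod_i\tilde z_i^{\,k}$ leaves $\kappa P$, where

$$
\kappa=-k\,2^mm!\,\frac{(kp')!}{(k!)^{p'}}\ne0 .\qquad∎
$$
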